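\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bbm,framed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbbm{1}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qc}{q_{\operatorname{corr}}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{One-bit compressed sensing with Fourier measurements and general restricted isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{5pt}

\begin{abstract}
We prove a one-bit recovery theorem for all matrices with the restricted isometry property. Each measurement is compared with one random threshold, whose magnitude is uniform on a logarithmic scale, and the signal is reconstructed by a linear program. For randomly sampled Fourier matrices and other bounded orthonormal systems, about $s/\rho$ bits determine a given $s$-sparse vector to accuracy $\rho$, and the sample size is optimal at every noise level, up to logarithmic factors. More generally, any distribution of measurement vectors that yields restricted isometries can be used with one-bit quantization. We also show that the optimal number of noiseless Fourier measurements for recovering all $s$-sparse vectors simultaneously is $\min\{s/\rho^3,s^2/\rho\}$, again up to logarithmic factors. This is polynomially more than a Gaussian matrix requires.
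\end{abstract}

\maketitle

\section{Introduction}

A measurement has to be turned into bits before a computer can use it, and the simplest device that does so is a comparator. \emph{One-bit compressed sensing}, introduced in \cite{BoB08} and surveyed in \cite{Dir19}, asks how well a sparse signal can be reconstructed from the output of such devices. Given a measurement matrix $A\in\R^{m\times n}$ with rows $a_1,\dots,a_m$, the signal $x$ produces the bits
\begin{equation}\label{eq:model}
q_i=\sign\bigl(\inr{a_i,x}+\nu_i-\tau_i\bigr),\qquad 1\le i\le m.
\end{equation}
Here the $\nu_i$ are unknown analog noise variables, and the $\tau_i$ are known thresholds, chosen before any data is seen. One observes a vector $\qc\in\{-1,1\}^m$ that an adversary has obtained from $q$ by changing at most $\beta m$ signs. The aim is to recover $x$ up to a Euclidean error $\rho$, knowing that it belongs to the set $\Sigma_{s,n}$ of $s$-sparse vectors in the unit ball.

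For fully random matrices the problem is well understood. Ignoring logarithmic factors, as we do in this discussion, $s/\rho$ noiseless Gaussian measurements are necessary and sufficient \cite{JLBB13}, and there is an efficient algorithm \cite{MaM24}. With thresholds drawn uniformly from an interval, the same holds for subgaussian matrices \cite{DiM21,JMPS21,ChY24}. Among structured matrices, partial Gaussian circulant matrices were treated in \cite{DJR20} under a small sparsity assumption. Dirksen and Mendelson \cite{DiM18}, whose article is our starting point, showed that $s/\rho^2$ rows of a randomly sub-sampled subgaussian circulant matrix suffice at a constant noise level. Analog measurements do no better, so for these matrices quantization is essentially free.

Without quantization there is no need to treat ensembles one by one, since the restricted isometry property covers them all. To our knowledge, no such principle has been available for one-bit measurements. In particular, no guarantee with a nearly linear dependence on $s$ was known for randomly sampled Fourier matrices, the founding example of compressed sensing. There are two obstacles.

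\noindent{\bf\underline{Peaky measurements.}} The results mentioned above concern matrices that map sparse vectors to well-spread ones. In \cite{DiM18} this is formalized as a \emph{growth property}, and the proof rests on it. Fourier matrices do not have this property. For every $1\le t\le\sqrt s$ there is a signal in $\Sigma_{s,n}$ whose energy is carried by a proportion $t^{-2}$ of the measurements, each of size about $t$.

\noindent{\bf\underline{The range of the thresholds.}} The thresholds must therefore reach $\sqrt s$. If they are uniform on so long an interval, very few are of any use for a signal with flat measurements. For example, Xu and Jacques \cite{XuJ20} treat all restricted isometries, but with a quantizer that has infinitely many levels. Making its step so large that only one bit remains (cf.\ \cite{FDVJ20}) leads to $s^2/\rho^2$ Fourier measurements.

We overcome both obstacles by distributing the thresholds evenly among the dyadic scales and weighting each bit by the size of its threshold.

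\begin{framed}
A restricted isometry can be used for one-bit compressed sensing as soon as no single row carries a substantial part of the energy of a sparse vector. One threshold distribution and one linear program serve all such matrices. For Fourier measurements the resulting sample size is optimal up to logarithmic factors.
\end{framed}

We now describe the assumptions and the procedure. Throughout, $m,n\ge2$, $1\le s\le n$,
$$
\gamma=\log(mn)\qquad\text{and}\qquad K_s=4\sqrt s\,B_1^n\cap B_2^n .
$$

\begin{Definition}
A matrix $A\in\R^{m\times n}$ is an $(s,\kappa)$-isomorphism if $\|Az\|_2\le\sqrt m$ for every $z\in K_s$, and $\|Az\|_2\ge\kappa\sqrt m$ for every $z\in K_s\cap S^{n-1}$.
\end{Definition}

After a rescaling, this is a consequence of the restricted isometry property (Lemma~\ref{lem:rip}). The only other feature of $A$ that we use is a number $\mu\ge s$ for which
\begin{equation}\label{eq:mu}
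\inr{a_i,z}^2\le\mu\qquad\text{for all } i\le m \text{ and } z\in\Sigma_{s,n}.
\end{equation}
If the entries of $A$ are bounded by a constant, then one may take $\mu\simeq s$.

The noise variables are independent, centred, and satisfy $\E\exp(\nu_i^2/\sigma^2)\le2$; the value $\sigma=0$ means that there is no noise. The thresholds are independent of each other and of the noise, and have density
\begin{equation}\label{eq:density}
\frac{1}{w(t)}\ \text{ on }[-\lambda,\lambda],\qquad\text{where } w(t)=2L(1+|t|)\ \text{ and }\ L=\log(1+\lambda).
\end{equation}
Thus $\tau_i$ is symmetric and $\log(1+|\tau_i|)$ is uniform on $[0,L]$. The recovery procedure is
\begin{equation}\label{eq:prog}
\min_{z\in\R^n}\ \cL(z)+\frac{\kappa^2\rho}{128\sqrt s}\|z\|_1,
\qquad
\cL(z)=\frac1m\sum_{i=1}^m w(\tau_i)\bigl[(\qc)_i(\tau_i-\inr{a_i,z})\bigr]_+ ,
\end{equation}
which can be written as a linear program. Our main result is the following.

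\begin{Theorem}\label{thm:main}
For $0<\kappa\le1$ there are constants $c_1,c_2$, depending only on $\kappa$, with the following property. Let $A$ be an $(s,\kappa)$-isomorphism that satisfies \eqref{eq:mu}, let $0<\rho\le1$, and assume that
$$
10\sqrt\mu+3\sigma\sqrt\gamma\le\lambda\le m
\qquad\text{and}\qquad
\beta\le\frac{c_1\rho}{\sqrt\mu\,\lambda\log\lambda}.
$$
\begin{itemize}
\item[$(a)$] Fix $x\in\Sigma_{s,n}$. If
$$
m\ge c_2\gamma^7\mu\,(1+\sigma)\Bigl(\frac1\rho+\frac{\sigma}{\rho^2}\Bigr),
$$
then with probability at least $1-(mn)^{-2}$, whichever bits are corrupted, every solution $x^\#$ of \eqref{eq:prog} satisfies $\|x^\#-x\|_2\le\rho$.
\item[$(b)$] If
$$
m\ge c_2\gamma^7\mu\,(1+\sigma)\Bigl(\frac{\min\{s,\rho^{-2}\}}\rho+\frac{\sigma\min\{s,\rho^{-1}\}}{\rho^2}\Bigr),
$$
then with the same probability this conclusion holds for all $x\in\Sigma_{s,n}$ simultaneously.
\end{itemize}
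\end{Theorem}

The matrix in Theorem~\ref{thm:main} is deterministic. The choice $\lambda=\sqrt m$ is always admissible, so the thresholds can be drawn knowing only $m$. We have not tried to optimize the power of $\gamma$.

Known restricted isometry estimates show that, after division by a constant, each of the following matrices satisfies the assumptions with high probability once $m\gtrsim s\log^4n$, with $\kappa$ an absolute constant:
\begin{itemize}
\item randomly chosen rows of a Fourier or Hadamard matrix, and random samples of any bounded orthonormal system, with $\mu\simeq s$ (see \cite{RuV08} and \cite[Chapter 12]{FoR13}, and \cite{HaR17,BIK26} for sharper estimates);
\item \emph{any} fixed set of rows of a circulant matrix with a subgaussian generator, with $\mu\simeq s\log n$ (see \cite{KMR14}).
\end{itemize}
Complex measurements are handled by quantizing their real and imaginary parts.

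\begin{Remark}
The parameter $\mu$ cannot be avoided. If $A$ consists of $k$ copies of $\sqrt n\,I_n$, then it is an $(s,1)$-isomorphism with $\mu=n$. A multiple of $e_1$ affects only $k=m/\mu$ bits, so the accuracy cannot be better than a constant times $\mu/m$.
\end{Remark}

When the rows are independent copies of a random vector, $\mu$ can be eliminated. No assumption on the distribution is needed beyond its success in the analog problem.

\begin{Theorem}\label{thm:iid}
Let $X$ be any random vector in $\R^n$ such that $k$ independent copies of $X$ are the rows of an $(s,\kappa)$-isomorphism with probability at least $3/4$. Let $a_1,\dots,a_m$ be independent copies of $X$, independent of the noise, let $0<\rho\le 1$, and assume that $\beta=0$ and
$$
m\ge c(\kappa)\gamma^7k\,(1+\sigma)\Bigl(\frac1\rho+\frac{\sigma}{\rho^2}\Bigr).
$$
Then, using independent thresholds whose law depends only on $m$, a linear program recovers any given $x\in\Sigma_{s,n}$ to accuracy $\rho$ with probability at least $1-2(mn)^{-2}$. Under the condition of Theorem~\ref{thm:main}$(b)$, with $k$ in place of $\mu$ and $c(\kappa)$ in place of $c_2$, the recovery is uniform over $\Sigma_{s,n}$.
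\end{Theorem}

Let us turn to optimality. Standard arguments show that when $\mu\simeq s$, no other matrix, thresholds or procedure can improve on Theorem~\ref{thm:main}$(a)$ by more than a logarithmic factor.

\begin{Theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let the columns of $A$ have norm at most $\sqrt m$, let the $\nu_i$ be independent $N(0,\sigma^2)$ variables, and let the thresholds have an arbitrary joint law, independent of the noise. If $\rho\le c$ and some procedure satisfies $\E\|x^\#-x\|_2^2\le\rho^2$ for every $x\in\Sigma_{s,n}$, then
$$
m\ge c\,s\,(1+\sigma)\Bigl(\frac1\rho+\frac{\sigma}{\rho^2}\Bigr).
$$
\end{Theorem}

Note that Theorem~\ref{thm:main}$(a)$ also bounds the mean squared error, by $2\rho^2$, once $x^\#$ is projected onto $B_2^n$. For $\sigma\ge1$ and $\mu\simeq s$ its sample size is $\sigma^2s/\rho^2$, which is needed even with analog data \cite[Theorem 1.3]{DiM18}.

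It is more surprising that the law of the thresholds and the additional factor in part $(b)$ are also forced. By the \emph{real Fourier matrix} we mean the $n\times n$ matrix whose rows are the functions $1$, $(-1)^j$, $\sqrt2\cos(2\pi kj/n)$ and $\sqrt2\sin(2\pi kj/n)$ of $j\in\mathbb Z_n$, where $0<k<n/2$.

\begin{Theorem}\label{thm:fourier}
There is an absolute constant $c>0$ with the following property. Let $2\le s\le n$ be powers of two, let $A$ consist of any $m$ distinct rows of the Walsh--Hadamard matrix or of the real Fourier matrix, let $0<\rho\le1/16$, and assume that there is no noise.
\begin{itemize}
\item[$(a)$] Let the thresholds have an arbitrary joint law. If some procedure satisfies $\E\|x^\#-x\|_2^2\le\rho^2$ for every $x\in\Sigma_{s,n}$, then for every $1\le t\le\sqrt s$,
$$
\E\,\bigl|\{i:\ t/2\le|\tau_i|\le2t\}\bigr|\ge\frac{s}{16\rho}.
$$
\item[$(b)$] If
$$
m\le c\,\frac s\rho\,\min\Bigl\{\frac{s}{\log n},\ \frac1{\rho^2}\Bigr\},
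$$
then for every choice of thresholds there are two vectors in $\Sigma_{s,n}$ at distance $4\rho$ that produce the same bits.
\end{itemize}
\end{Theorem}

By part $(a)$, every dyadic scale up to $\sqrt s$ needs its own share of the thresholds. In particular, thresholds that are uniform on an interval require $m\gtrsim s^{3/2}/\rho$, whatever the length of the interval.

Part $(b)$ remains true in the presence of noise, which can be absorbed in the thresholds. It matches Theorem~\ref{thm:main}$(b)$ when $\sigma\le\rho$, and also when $\sigma\le1$ and $\rho\ge s^{-1/2}$; we make no claim of sharpness for uniform recovery in the other ranges. In the noiseless case, the optimal error with $m$ distinct Fourier measurements is therefore, up to logarithmic factors,
$$
\frac sm\ \text{ for a given signal},\qquad
\min\Bigl\{\Bigl(\frac sm\Bigr)^{1/3},\ \frac{s^2}{m}\Bigr\}\ \text{ for all signals at once}.
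$$
For Gaussian matrices both errors are $s/m$. It also follows that the uniform bound $s/\rho^2$ of \cite{DiM18}, which Theorem~\ref{thm:main} does not contain, is false for general restricted isometries. The same goes for the tolerance of $\rho m$ corrupted bits proved there. For Fourier matrices the correct order is $\rho m/s$, as in Theorem~\ref{thm:main} (see Remark~\ref{rem:flips}).

Several ingredients come from earlier work. The loss $\cL$ without weights was analysed for subgaussian matrices and uniform thresholds by Jung, Maly, Palzer and Stollenwerk \cite{JMPS21}. Dividing a binary response by the density of the threshold is the idea behind Lewbel's special regressor \cite{Lew00}, and thresholds on geometric scales are used for scalar mean estimation in \cite{LaS26}. Our approximation of $Az$ in $\ell_\infty$ at many scales follows the proofs of the restricted isometry property in \cite{RuV08,Bou14,HaR17}. Finally, Chen, Mazumdar and Yuan \cite{CMY26} proved a lower bound with exponent $1/3$ for subgaussian matrices and \emph{approximately} sparse signals. Like them, we use spare degrees of freedom to neutralize the few thresholds that lie close to a signal. In Theorem~\ref{thm:fourier}, however, the signals are exactly sparse and the thresholds are arbitrary.

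Section~\ref{sec:analysis} contains the main probabilistic estimate, which concerns general subsets of $\R^m$. In Section~\ref{sec:matrix} we apply it to restricted isometries and prove Theorems~\ref{thm:main} and~\ref{thm:iid}. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:ext} treats general convex sets of signals.

\subsection{Notation}
We write $B_p^n$ for the unit ball of $\ell_p^n$, put $[t]_+=\max\{t,0\}$ and $\sign(0)=1$, and set $\nrm v=\|v\|_2/\sqrt m$ for $v\in\R^m$. For $W\subset\R^m$, $N(W,\eta)$ is the least number of closed $\ell_\infty$-balls of radius $\eta$, with centres in $W$, that cover $W$. The relation $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$, and a subscript lists parameters on which $C$ may depend. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

\section{Analysis of the recovery method}\label{sec:analysis}

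Since $\cL$ is convex, its behaviour far from $x$ is controlled by its slopes at a distance $\rho$ from $x$. We will show that these slopes are almost as good as those of the least squares loss $\frac12\nrm{Az-Ax}^2$.

\subsection{Decomposition of the slope}
The weights are chosen so that for every interval $I$,
\begin{equation}\label{eq:moments}
\E\, w(\tau_i)\IND_{\{\tau_i\in I\}}=\bigl|I\cap[-\lambda,\lambda]\bigr|,
\qquad
\E\, w(\tau_i)^2\IND_{\{\tau_i\in I\}}\le|I|\,\sup_I w .
\end{equation}
Consider the nondecreasing random functions $G_i(t)=w(\tau_i)\IND_{\{\tau_i\le t\}}$. By \eqref{eq:moments}, $\E(G_i(t)-G_i(t'))=t-t'$ for $t,t'\in[-\lambda,\lambda]$. Taking the right derivative of each term of $\cL$ shows that
$$
\zeta(z)=\frac1m\sum_{i=1}^m\Bigl(G_i(\inr{a_i,z})-w(\tau_i)\IND_{\{(\qc)_i=1\}}\Bigr)a_i
$$
is a subgradient of $\cL$ at $z$. Put $y=Ax$ and $v=Ah$. Since $w(\tau_i)\IND_{\{q_i=1\}}=G_i(y_i+\nu_i)$ and at most $\beta m$ bits are corrupted,
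\begin{equation}\label{eq:decomp}
\inr{\zeta(x+h),h}\ge Q(y,v)-M(y,v)-\beta\,w(\lambda)\|v\|_\infty,
\end{equation}
where
$$
Q(y,v)=\frac1m\sum_{i=1}^m\bigl(G_i(y_i+v_i)-G_i(y_i)\bigr)v_i,
\qquad
M(y,v)=\frac1m\sum_{i=1}^m\bigl(G_i(y_i+\nu_i)-G_i(y_i)\bigr)v_i .
$$
As long as all arguments lie in $[-\lambda,\lambda]$, the mean of $Q$ is $\nrm v^2$ and, for centred noise, the mean of $M$ is zero. The variance of an increment of $G_i$ near $y_i$ grows only linearly in $|y_i|$. This is why a bound on $\nrm y$ can take the place of a growth property.

\subsection{Controlling the two terms}
For the rest of this section the noise variables are independent and satisfy $|\nu_i|\le\sigma$, but need not be centred. Let $0<\rho\le1$, $B\ge1$ and $\lambda\ge2B+\sigma$, and put $\Lambda=\log(2\lambda/\rho)$, so that $1\le L\le\Lambda$. Let $Y,V\subset\R^m$ be nonempty sets such that
\begin{equation}\label{eq:YV}
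\nrm y\le1,\quad\|y\|_\infty\le B\quad(y\in Y),
\qquad
\nrm v\le\rho,\quad\|v\|_\infty\le\rho B\quad(v\in V).
\end{equation}
For $u\ge1$ set
$$
H(\eta)=u+\log N(Y,\eta)+\log N(V,\eta),
\qquad
D=\sup_{0<\eta\le\rho B}\ \eta\bigl(\rho\eta+\sigma\min\{\eta,\rho\}\bigr)H(\eta).
$$

\begin{Theorem}\label{thm:process}
For $0<\eps\le1/16$ there is a constant $C_\eps$ with the following property. Assume that $|\E\nu_i|\le\eps\rho$ for every $i$ and that
\begin{equation}\label{eq:mcond}
m\ge C_\eps\Lambda^4(1+\sigma)\frac{D}{\rho^4}.
\end{equation}
Then with probability at least $1-C_\eps\Lambda e^{-u}$, for all $y\in Y$ and $v\in V$,
\begin{align}
Q(y,v)&\ge\tfrac1{32}\nrm v^2-\eps\rho^2,\label{eq:Q}\\
M(y,v)&\le100\,\eps\rho^2.\label{eq:M}
\end{align}
\end{Theorem}

The proof uses three elementary inequalities. The last is a simple form of a self-normalized bound of Delyon \cite{Del09}.

\begin{Lemma}\label{lem:dev}
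Let $X_i$ be finitely many independent bounded random variables and let $H,\alpha,b>0$. Each of the following holds with probability at least $1-e^{-H}$:
\begin{itemize}
\item[$(i)$] if $X_i\ge0$, then $\sum X_i\ge\sum\E X_i-\bigl(2H\sum\E X_i^2\bigr)^{1/2}$;
\item[$(ii)$] if $0\le X_i\le b$, then $\sum X_i\le2\sum\E X_i+bH$;
\item[$(iii)$] $\sum(X_i-\E X_i)\le\frac\alpha2\sum(X_i^2+\E X_i^2)+H/\alpha$.
\end{itemize}
\end{Lemma}

\begin{proof}
Combine the exponential Markov inequality with $e^{-t}\le1-t+t^2/2$ for $t\ge0$, with $e^t\le1+2t$ for $0\le t\le1$, and with $e^{t-t^2/2}\le1+t+t^2/2$ for $t\in\R$, respectively.
\end{proof}

Let $\Theta$ be the set of numbers $2^j\rho$, $j\in\mathbb Z$, from $\theta_-$ to $\theta_+$, where $\theta_-$ and $\theta_+$ are the numbers of this form that satisfy
$$
\frac{\eps\rho^2}{2w(\lambda)}<\theta_-\le\frac{\eps\rho^2}{w(\lambda)},\qquad 4\rho B\le\theta_+<8\rho B .
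$$
Then $|\Theta|\lesssim_\eps\Lambda$, and $\eps\theta\le\rho B$ for all $\theta\in\Theta$. Put $H_\theta=2H(\eps\theta)$. By the definition of $D$,
\begin{equation}\label{eq:H}
\theta\bigl(\rho\theta+\sigma\min\{\theta,\rho\}\bigr)H_\theta\lesssim_\eps D,
\qquad\text{and in particular}\qquad \theta^2H_\theta\lesssim_\eps D/\rho .
\end{equation}
For each $\theta\in\Theta$ fix minimal $\eps\theta$-covers of $Y$ and $V$. Assign to $y\in Y$ and $v\in V$ centres $y^\theta\in Y$ and $v^\theta\in V$ with
$$
\|y-y^\theta\|_\infty\le\eps\theta,\qquad\|v-v^\theta\|_\infty\le\eps\theta .
$$
The triple $(y^\theta,v^\theta,v^{2\theta})$, whose last entry is omitted if $\theta=\theta_+$, takes at most $e^{H_\theta-u}$ values. Each part of Lemma~\ref{lem:dev} will be used once, with $H=H_\theta$, for random variables that depend on $(y,v)$ only through this triple. By the union bound, all the resulting inequalities hold for all $\theta$, $y$ and $v$ on an event of probability at least $1-3|\Theta|e^{-u}$. We work on that event.

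\subsection{Proof of \eqref{eq:Q}}
Every term of $Q$ is nonnegative, so we may keep only the convenient ones. Let $E_\theta=\{i:\ 7\theta/16\le|v^\theta_i|\le17\theta/16\}$. Since $\eps\le1/16$,
\begin{equation}\label{eq:Etheta}
\{i:\ \theta/2<|v_i|\le\theta\}\subset E_\theta\subset\{i:\ 3\theta/8\le|v_i|\le9\theta/8\},
\end{equation}
and so each index lies in at most two of the sets $E_\theta$. For $i\in E_\theta$ put
$$
I_i^\theta=y_i^\theta+\sign(v_i^\theta)\cdot\Bigl(\frac\theta{16},\frac{5\theta}{16}\Bigr),
\qquad
X_i^\theta=\theta\,w(\tau_i)\IND_{\{\tau_i\in I_i^\theta\}}.
$$
The open interval $I_i^\theta$ lies between $y_i$ and $y_i+v_i$, and hence in $[-\lambda,\lambda]$. Therefore $(G_i(y_i+v_i)-G_i(y_i))v_i\ge\frac38X_i^\theta$, and
$$
mQ(y,v)\ge\frac3{16}\sum_{\theta\in\Theta}\sum_{i\in E_\theta}X_i^\theta .
$$
By \eqref{eq:moments} and \eqref{eq:Etheta},
$$
\E X_i^\theta=\theta^2/4,\qquad\E(X_i^\theta)^2\le2L\theta^2|v_i|(1+|y_i|+|v_i|).
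$$
Lemma~\ref{lem:dev}$(i)$ and \eqref{eq:H} now give
$$
\sum_{i\in E_\theta}X_i^\theta\ge\frac{\theta^2|E_\theta|}4-C(\eps)\Bigl(\frac{LD}{\rho}\sum_{i\in E_\theta}|v_i|(1+|y_i|+|v_i|)\Bigr)^{1/2}.
$$
We sum over $\theta$. The first inclusion in \eqref{eq:Etheta} gives $\sum_\theta\theta^2|E_\theta|\ge m(\nrm v^2-\theta_-^2)$. By \eqref{eq:YV} we have $\sum_{i\le m}|v_i|(1+|y_i|+|v_i|)\le3m\rho$, so by the Cauchy--Schwarz inequality the error terms add up to at most $C(\eps)(|\Theta|LDm)^{1/2}$. Thus
$$
Q(y,v)\ge\frac3{64}\bigl(\nrm v^2-\eps^2\rho^2\bigr)-C(\eps)\Lambda\sqrt{D/m},
$$
and \eqref{eq:Q} follows from \eqref{eq:mcond}. \qed

\subsection{Proof of \eqref{eq:M}}
The terms of $M$ have both signs and can be very large, so Bernstein's inequality would lose a power of $B$. We use Lemma~\ref{lem:dev}$(iii)$ instead. This requires a bound on the squared weights of the thresholds that fall close to $y$. Set
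$$
g_i=|v_i|+\rho(1+|y_i|),
\qquad
S_\theta=\sum_{i:\ g_i\ge\theta/2}w(\tau_i)^2\,\IND_{\{|\tau_i-y_i|\le\sigma+g_i\}},
$$
and note that $\nrm g\le3\rho$ and $\rho\le g_i<\theta_+$.

\begin{Lemma}\label{lem:count}
For all $y\in Y$, $v\in V$ and $\theta\in\Theta$,
$$
S_\theta\lesssim_\eps\Lambda^2m(1+\sigma)\bigl(\rho+\sigma\min\{1,\rho/\theta\}\bigr).
$$
\end{Lemma}

\begin{proof}
Fix $t\in\Theta$ with $t\ge\rho$, and consider the indices for which $t\le g_i<2t$. Put $g_i^t=|v_i^t|+\rho(1+|y_i^t|)$. Since $|g_i-g_i^t|\le t/8$, these indices belong to
$$
F=\{i:\ t/2\le g_i^t\le3t\},\qquad\text{where}\qquad|F|\le36\,m\rho^2/t^2
$$
because $\nrm{g^t}\le3\rho$. Their contribution to $S_\theta$ is at most $\sum_{i\in F}X_i$, where
$$
X_i=w(\tau_i)^2\,\IND_{\{|\tau_i-y_i^t|\le\sigma+3t\}}.
$$
If $i\in F$ and $|r-y_i^t|\le\sigma+3t$, then $1+|r|\le3t/\rho+\sigma+3t\le6(1+\sigma)t/\rho$, and so $w(r)\le W:=12L(1+\sigma)t/\rho$. Hence $X_i\le W^2$ and $\E X_i\le2(\sigma+3t)W$. By Lemma~\ref{lem:dev}$(ii)$ and \eqref{eq:H},
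$$
\sum_{i\in F}X_i\le4|F|(\sigma+3t)W+W^2H_t
\lesssim_\eps Lm(1+\sigma)\Bigl(\rho+\frac{\sigma\rho}t\Bigr)+\frac{L^2(1+\sigma)^2D}{\rho^3}.
$$
By \eqref{eq:mcond}, the last term is at most $m(1+\sigma)\rho$. Summing over all $t\in\Theta$ with $t\ge\max\{\rho,\theta/2\}$ proves the lemma.
\end{proof}

Let $\bar v^\theta$ be the vector obtained from $v^\theta$ by setting to zero the coordinates of modulus at most $\theta$. Then $\bar v^{\theta_+}=0$ and $\|v-\bar v^\theta\|_\infty\le2\theta$. With $\Delta^\theta=\bar v^\theta-\bar v^{2\theta}$ we therefore have
\begin{equation}\label{eq:chain}
v=\sum_{\theta_-\le\theta<\theta_+}\Delta^\theta+(v-\bar v^{\theta_-}),
\qquad
|\Delta_i^\theta|\le6\theta\,\IND_{\{|v_i|\ge\theta/2\}}.
\end{equation}
It follows that
\begin{equation}\label{eq:Delta}
\sum_\theta|\Delta_i^\theta|\le24|v_i|,\qquad
\sum_\theta\theta|\Delta_i^\theta|\le32v_i^2,\qquad
\nrm{\Delta^\theta}\le12\min\{\theta,\rho\}.
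\end{equation}
The remainder $v-\bar v^{\theta_-}$ contributes at most $2\theta_-w(\lambda)\le2\eps\rho^2$ to $M(y,v)$. For the other terms, put $\eta_i=\eps\theta\sign(\Delta_i^\theta)$. As $G_i$ is nondecreasing,
$$
\bigl(G_i(y_i+\nu_i)-G_i(y_i)\bigr)\Delta_i^\theta\le
Z_i^\theta:=\bigl(G_i(y_i^\theta+\nu_i+\eta_i)-G_i(y_i^\theta-\eta_i)\bigr)\Delta_i^\theta .
$$
Both arguments of $G_i$ on the right lie in $[-\lambda,\lambda]$. Hence $\E Z_i^\theta=\Delta_i^\theta\,\E\nu_i+2\eps\theta|\Delta_i^\theta|$, and by \eqref{eq:Delta},
\begin{equation}\label{eq:mean}
\sum_\theta\sum_i\E Z_i^\theta\le24\eps\rho\|v\|_1+64\eps\|v\|_2^2\le88\,\eps m\rho^2 .
\end{equation}

To bound the fluctuations, set $R_\theta=\Lambda^2m(1+\sigma)\,\theta(\rho\theta+\sigma\min\{\theta,\rho\})$ and observe that
$$
|Z_i^\theta|\le|\Delta_i^\theta|\,w(\tau_i)\,\IND_{\{|\tau_i-y_i|\le\sigma+\theta/2\}}.
$$
On the support of $\Delta^\theta$ one has $\theta/2\le|v_i|\le g_i$. Thus $\sum_i(Z_i^\theta)^2\le36\theta^2S_\theta\lesssim_\eps R_\theta$ by Lemma~\ref{lem:count}. Moreover, by \eqref{eq:moments}, \eqref{eq:chain}, the Cauchy--Schwarz inequality and \eqref{eq:Delta},
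\begin{align*}
\sum_i\E(Z_i^\theta)^2
&\lesssim L(\sigma+\theta)\,\theta\sum_i|\Delta_i^\theta|\,(1+\sigma+|y_i|+|v_i|)\\
&\lesssim Lm(1+\sigma)(\sigma+\theta)\,\theta\min\{\theta,\rho\}\le R_\theta .
\end{align*}
Apply Lemma~\ref{lem:dev}$(iii)$ with the deterministic value $\alpha=(H_\theta/R_\theta)^{1/2}$. By \eqref{eq:H},
$$
\sum_i(Z_i^\theta-\E Z_i^\theta)\lesssim_\eps(R_\theta H_\theta)^{1/2}\lesssim_\eps\Lambda\sqrt{m(1+\sigma)D}.
$$
The sum of these bounds over $\theta$ is at most $C(\eps)\Lambda^2\sqrt{m(1+\sigma)D}$, which by \eqref{eq:mcond} is at most $\eps m\rho^2$. Together with \eqref{eq:mean} and the bound on the remainder, this gives $M(y,v)\le91\eps\rho^2$. The proof of Theorem~\ref{thm:process} is complete. \qed

\section{Properties of $A$}\label{sec:matrix}

To use Theorem~\ref{thm:process} we need the bounds \eqref{eq:YV} and estimates on covering numbers. We begin with the standard link to the restricted isometry property.

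\begin{Lemma}\label{lem:rip}
If $\Phi\in\R^{m\times n}$ satisfies $\frac12\|z\|_2^2\le\|\Phi z\|_2^2\le\frac32\|z\|_2^2$ for all $256s$-sparse $z$, then $\frac12\sqrt m\,\Phi$ is an $(s,1/10)$-isomorphism.
\end{Lemma}

\begin{proof}
Split $z\in K_s$ into blocks $z^{(0)},z^{(1)},\dots$ of $256s$ coordinates, in decreasing order of magnitude. Then $\sum_{j\ge1}\|z^{(j)}\|_2\le\|z\|_1/(16\sqrt s)\le1/4$. Hence $\|\Phi z\|_2\le\frac54\sqrt{3/2}\le2$, and if $\|z\|_2=1$ then $\|\Phi z\|_2\ge\frac34\sqrt{1/2}-\frac14\sqrt{3/2}\ge1/5$.
\end{proof}

\subsection{Covering numbers}

\begin{Lemma}\label{lem:entropy}
If $A$ satisfies \eqref{eq:mu}, then $\|Az\|_\infty\le5\sqrt\mu$ for every $z\in K_s$. Moreover, for every nonempty $T\subset K_s$ and $\eta>0$,
$$
\log N(AT,\eta)\lesssim\frac{\gamma^2\mu}{\eta^2},
\qquad
\log N(A\Sigma_{s,n},\eta)\le s\log\bigl(n(1+2\sqrt\mu/\eta)\bigr).
$$
\end{Lemma}

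\begin{proof}
Write $A=A'+A''$, where $A'$ retains the $s$ largest entries, in modulus, of each row. The rows of $A'$ have Euclidean norm at most $\sqrt\mu$, and the entries of $A''$ are bounded by $\sqrt{\mu/s}$. This proves the first claim, and for the second we may then assume that $\eta\le10\sqrt\mu$. Clearly,
$$
AT\subset A'B_2^n+A''(4\sqrt s\,B_1^n).
$$
The dual Sudakov inequality \cite[Section 3.3]{LeT91} states that for any seminorm $\|\cdot\|$, the ball $B_2^n$ can be covered by $\exp(C(\E\|g\|/\eta)^2)$ balls of radius $\eta$ in that seminorm, where $g$ is a standard Gaussian vector. Since $\E\|A'g\|_\infty\le(2\mu\log(2m))^{1/2}$, the first summand is covered by $\exp(C\gamma\mu/\eta^2)$ $\ell_\infty$-balls of radius $\eta/4$.

The second summand is the convex hull of $2n$ vectors in $4\sqrt\mu\,B_\infty^m$, and we use Maurey's argument. Each of its points is the mean of a random choice among these vectors. By Hoeffding's inequality, the average of $k$ independent choices is within $\eta/4$ of the mean in $\ell_\infty$ with probability at least $1-2m\exp(-k\eta^2/512\mu)$. This is positive for some $k\lesssim\gamma\mu/\eta^2$, and there are at most $(2n)^k$ such averages.

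Adding the two covers gives a cover of $AT$ of radius $\eta/2$, and moving its centres into $AT$ at most doubles the radius. The last claim follows from \eqref{eq:mu} and the volumetric bound on each of the $\binom ns$ coordinate subspaces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
In both parts $m\ge c_2\gamma^7$, and $\mu$, $1/\rho$ and $\sigma^2/\rho^2$ are at most $m$. In particular $\Lambda\lesssim\gamma$. Put $\alpha=\kappa^2/128$ and $\eps=\alpha/202$.

\noindent{\bf\underline{Truncating the noise.}} Let $\bar\sigma=3\sigma\sqrt\gamma$, so that $\bP(|\nu_i|>\bar\sigma)\le2(mn)^{-9}$. Condition on the event $\max_i|\nu_i|\le\bar\sigma$. The $\nu_i$ remain independent. Since they were centred and $\E\nu_i^2\le\sigma^2$, the Cauchy--Schwarz inequality bounds their conditional means by $3\sigma(mn)^{-4}\le\eps\rho$.

We apply Theorem~\ref{thm:process} with $\bar\sigma$ in place of $\sigma$ and with
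$$
B=5\sqrt\mu,\qquad u=4\gamma,\qquad V=\rho AK_s,\qquad
Y=\begin{cases}\{Ax\}&\text{in part }(a),\\ A\Sigma_{s,n}&\text{in part }(b).\end{cases}
$$
The conditions \eqref{eq:YV} and $\lambda\ge2B+\bar\sigma$ hold by our assumptions and Lemma~\ref{lem:entropy}.

\noindent{\bf\underline{Estimating $D$.}} Let $0<\eta\le5\rho\sqrt\mu$. By Lemma~\ref{lem:entropy}, $\eta^2(u+\log N(V,\eta))\lesssim\gamma^2\mu\rho^2$. Hence, in part $(a)$,
$$
D\lesssim\gamma^2\mu\rho^2(\rho+\bar\sigma).
$$
In part $(b)$ there is also the term
$$
\log N(Y,\eta)\lesssim\min\bigl\{\gamma^2\mu/\eta^2,\ s\bigl(\gamma+[\log(1/\eta)]_+\bigr)\bigr\}.
$$
As $[\log(1/\eta)]_+\le\gamma+[\log(\rho/\eta)]_+$, we get $\eta^2\log N(Y,\eta)\lesssim\gamma^2\mu\rho^2\min\{s,\rho^{-2}\}$. Using the first bound for $\eta\ge1$ and the second for $\eta\le1$, we also get $\eta\log N(Y,\eta)\lesssim\gamma^2\mu$. Therefore, in part $(b)$,
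$$
D\lesssim\gamma^2\mu\rho^2\bigl(\rho\min\{s,\rho^{-2}\}+\bar\sigma\min\{s,\rho^{-1}\}\bigr).
$$
In both cases \eqref{eq:mcond} holds if $c_2$ is large enough. The total probability of failure is at most $2m(mn)^{-9}+C_\eps\Lambda(mn)^{-4}\le(mn)^{-2}$.

\noindent{\bf\underline{Locating the solution.}} If $c_1$ is small enough, then $\beta w(\lambda)\rho B\le\alpha\rho^2/2$. By \eqref{eq:decomp}, \eqref{eq:Q} and \eqref{eq:M}, every signal $x$ under consideration satisfies
\begin{equation}\label{eq:slope}
\inr{\zeta(x+h),h}\ge\tfrac1{32}\nrm{Ah}^2-\alpha\rho^2\qquad\text{for all }h\in\rho K_s .
\end{equation}
Suppose that $x^\#-x\notin\rho K_s$, and write $x^\#-x=th$ with $t>1$ and $h$ on the boundary of $\rho K_s$. Let $\xi$ be a subgradient of $\|\cdot\|_1$ at $x+h$. Since $x$ is $s$-sparse,
$$
\inr{\xi,h}\ge\|x+h\|_1-\|x\|_1\ge\|h\|_1-2\sqrt s\,\rho .
$$
The vector $\omega=\zeta(x+h)+\alpha\rho s^{-1/2}\xi$ is a subgradient at $x+h$ of the objective in \eqref{eq:prog}. There are two cases. If $\|h\|_1=4\sqrt s\rho$, then \eqref{eq:slope} gives $\inr{\omega,h}\ge(-\alpha+2\alpha)\rho^2$. If $\|h\|_2=\rho$, then $\nrm{Ah}\ge\kappa\rho$ and $\inr{\omega,h}\ge(4\alpha-\alpha-2\alpha)\rho^2$. Either way, the objective at $x^\#$ exceeds its value at $x+h$ by at least $(t-1)\inr{\omega,h}>0$, which is impossible. Hence $x^\#-x\in\rho K_s\subset\rho B_2^n$. \qed

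\subsection{Proof of Theorem~\ref{thm:iid}}
An $(s,\kappa)$-isomorphism has rank at least $s$, so $k\ge s$. Set $\tilde a_i=a_i$ if the $s$ largest squared entries of $a_i$ add up to at most $k$, and $\tilde a_i=0$ otherwise. Let $\tilde A$ be the matrix with rows $\tilde a_i$; it satisfies \eqref{eq:mu} with $\mu=k$. We claim that $\tilde A/11$ is an $(s,\kappa/22)$-isomorphism with probability at least $1-2e^{-cm/k}$.

For the lower bound, form $\lfloor m/k\rfloor$ disjoint groups of $k$ rows of $A$. By Hoeffding's inequality, with probability at least $1-e^{-cm/k}$ at least half of the groups are $(s,\kappa)$-isomorphisms. No row of such a group is discarded, because $\Sigma_{s,n}\subset K_s$. Thus $\|\tilde Az\|_2^2\ge\kappa^2m/4$ on $K_s\cap S^{n-1}$.

For the upper bound we use a stopping argument in the style of Hoffmann-J{\o}rgensen. Extend $(\tilde a_i)$ to an infinite iid sequence and cut it into consecutive runs, ending a run $J$ as soon as $\sup_{z\in K_s}\sum_{i\in J}\inr{\tilde a_i,z}^2>k$. By Lemma~\ref{lem:entropy}, this supremum is at most $26k$ for each run. The lengths of the runs are independent, and each exceeds $k$ with probability at least $3/4$. Hence, with probability at least $1-e^{-cm/k}$, the first $2\lceil m/k\rceil$ runs cover $\{1,\dots,m\}$. In that case $\|\tilde Az\|_2^2\le104m$ on $K_s$, and the claim follows.

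Now quantize with the thresholds $11\tau_i$, where $\tau_i$ has density \eqref{eq:density} with $\lambda=\sqrt m$. On the retained rows, the bits are those of the model \eqref{eq:model} for the matrix $\tilde A/11$ and the noise $\nu_i/11$. Zero rows only add a constant to $\cL$. Since $2e^{-cm/k}\le(mn)^{-2}$, the result follows from Theorem~\ref{thm:main}, applied conditionally on $A$. \qed

\section{Proof of minimax optimality}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $x$ be a random vector supported on the first $s$ coordinates, which are independent with density $\sqrt s\cos^2(\pi\sqrt s\,t/2)$ on $|t|\le s^{-1/2}$. Then $x\in\Sigma_{s,n}$. Fix a realization of the thresholds for which the mean squared error, averaged over $x$ and the noise, is at most $\rho^2$.

We first count cells, as in \cite{JLBB13}. Fix also a realization of the noise for which the average over $x$ is at most $\rho^2$. An arrangement of $m$ hyperplanes in $\R^s$ has at most $(e(m+s)/s)^s$ cells, so outside a null set the procedure returns at most that many values. The density of $x$ is bounded by $s^{s/2}$, so a Euclidean ball of radius $2\rho$ has probability at most $(C\rho)^s$. By Markov's inequality, $3/4\le(Ce\rho(1+m/s))^s$. If $\rho$ is small enough, then $m\gtrsim s/\rho$.

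Now let $\sigma>0$ and let the noise be random again. The van Trees inequality \cite{GiL95} gives
$$
\rho^2\ge\frac{s^2}{\E\operatorname{tr}\mathcal I(x)+\pi^2s^2},
$$
where $\mathcal I(x)$ is the Fisher information matrix of the bits and $\pi^2s$ is the Fisher information of each coordinate of the prior. Let $b_i$ be the restriction of $a_i$ to the first $s$ coordinates. With $F$ denoting the standard Gaussian distribution function,
$$
\operatorname{tr}\mathcal I(x)=\sum_{i=1}^m\frac{\|b_i\|_2^2}{\sigma^2}\,\psi\Bigl(\frac{\inr{b_i,x}-\tau_i}\sigma\Bigr),
\qquad\psi=\frac{(F')^2}{F(1-F)} .
$$
The function $\psi$ is bounded and integrable. If $b_i\neq0$, then $\inr{b_i,x}$ is log-concave with variance of order $\|b_i\|_2^2/s$, so its density is at most $C\sqrt s/\|b_i\|_2$. Since $\sum_i\|b_i\|_2^2\le ms$,
$$
\E\operatorname{tr}\mathcal I(x)\lesssim\min\Bigl\{\frac1{\sigma^2}\sum_i\|b_i\|_2^2,\ \frac{\sqrt s}{\sigma}\sum_i\|b_i\|_2\Bigr\}\lesssim\frac{ms}{\sigma(1+\sigma)}.
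$$
For small $\rho$ this gives $m\gtrsim s\sigma(1+\sigma)/\rho^2$. The two lower bounds together prove the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:fourier}}
Let $U$ be the full $n\times n$ matrix. Then $UU^T=nI_n$, and the entries of $U$ are bounded by $\sqrt2$. The peaky signals we need are Dirac combs.

\begin{Lemma}\label{lem:comb}
For every power of two $r\le n$ there are orthonormal vectors $f_1,\dots,f_r$, supported on a common set of $r$ coordinates, such that the vectors $Uf_j$ have disjoint supports and their nonzero entries have modulus in $[\sqrt r,\sqrt{2r}]$.
\end{Lemma}

\begin{proof}
The columns of $U$ are indexed by $\mathbb Z_n$ or by a power of $\mathbb Z_2$. Take a subgroup of order $r$, and let $f_1,\dots,f_r$ be its normalized real Fourier or Walsh basis. The restriction of a row of $U$ to this subgroup is $0$, $\pm\sqrt rf_j$ or $\pm\sqrt{2r}f_j$ for some $j$.
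\end{proof}

In what follows $E_j\subset\{1,\dots,m\}$ denotes the support of $Af_j$.

\noindent{\bf\underline{Part $(a)$.}} Take $r=s$ and $k=\lfloor s/t^2\rfloor$, so that $t\le\sqrt{s/k}\le\sqrt2\,t$. Let $N$ be the expectation in the statement, and let $N_j$ be the number of $i\in E_j$ for which $t/2\le|\tau_i|\le2t$. Since the sets $E_j$ are disjoint, there is a set $P$ of $k$ indices with $k^{-1}\sum_{j\in P}\E N_j\le N/s$.

Let $x=\sum_{j\in P}\xi_jf_j$, where the $\xi_j$ are independent and uniform on $[\frac1{2\sqrt k},\frac1{\sqrt k}]$. Then $x\in\Sigma_{s,n}$. For $j\in P$ and $i\in E_j$ we have $(Ax)_i=\xi_j(Af_j)_i$, whose modulus lies in $[t/2,2t]$. Given the thresholds, the bits therefore reveal about $\xi_j$ only which of at most $N_j+1$ subintervals contains it. If these have lengths $d_l$, then $\sum_ld_l=1/(2\sqrt k)$, and the mean squared error of any estimate of $\xi_j$ is at least
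$$
\frac{2\sqrt k}{12}\sum_ld_l^3\ge\frac1{48k(N_j+1)^2}.
$$
Summing over $j\in P$ and using Jensen's inequality, $\rho^2\ge\frac1{48}(1+N/s)^{-2}$. Hence $N/s\ge\frac1{7\rho}-1\ge\frac1{16\rho}$.

\noindent{\bf\underline{Part $(b)$.}} We use half of the sparsity for a comb, and the other half to move its measurements away from the nearby thresholds. Take $r=s/2$, and choose $f=f_j$ so that $E=E_j$ has at most $m/r$ elements. For $i\in E$ let $t_i=\tau_i/(Af)_i$. Averaging over $t\in[-1/4,1/4]$ shows that for some such $t$, the set $J=\{i\in E:\ |t_i-t|<4\rho\}$ satisfies
\begin{equation}\label{eq:J}
|J|\le16\rho|E|\le\frac{32\rho m}s .
\end{equation}
By the assumption on $m$, $|J|\le32c\min\{s/\log n,\rho^{-2}\}$.

Identify the rows of $A$ with the corresponding, distinct, rows of $U$. Define $p\in\R^n$ by $p_i=8\rho(Uf)_i$ for $i\in J$ and $p_i=0$ otherwise. Then $\|p\|_2^2\le128\rho^2r|J|$, and
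\begin{equation}\label{eq:margin}
|t(Uf)_i+p_i-\tau_i|\ge4\rho|(Uf)_i|\qquad\text{for every }i\in E .
\end{equation}
We claim that there is an $r$-sparse vector $z$ for which
\begin{equation}\label{eq:z}
\|z\|_2\le1/2\qquad\text{and}\qquad\|Uz-p\|_\infty\le\rho\sqrt r .
\end{equation}
If $J$ is empty, take $z=0$. Otherwise let $z^0=U^Tp/n$, so that $Uz^0=p$ and $\|z^0\|_1\le\sqrt n\|z^0\|_2=\|p\|_2$. Consider the random vector that equals $\|z^0\|_1\sign(z^0_l)e_l$ with probability $|z^0_l|/\|z^0\|_1$, and let $z$ be the average of $r$ independent copies of it. Then $z$ is $r$-sparse, $\E z=z^0$, and
$$
\E\|z\|_2^2\le\|z^0\|_2^2+\frac{\|z^0\|_1^2}r\le\frac{2\|p\|_2^2}r\le256\rho^2|J| .
$$
Also, by Hoeffding's inequality,
$$
\bP\bigl(\|Uz-p\|_\infty>\rho\sqrt r\bigr)\le2n\exp\Bigl(-\frac{\rho^2r^2}{4\|p\|_2^2}\Bigr)\le2n\exp\Bigl(-\frac r{512|J|}\Bigr).
$$
If $c$ is small enough, each requirement in \eqref{eq:z} fails with probability at most $1/3$. This proves the claim.

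Set $x_\pm=(t\pm2\rho)f+z$. These vectors are $s$-sparse, have norm at most $\frac14+\frac18+\frac12<1$, and are at distance $4\rho$. Their measurements coincide outside $E$. For $i\in E$, \eqref{eq:z} and the bound $|(Uf)_i|\ge\sqrt r$ give
$$
|(Ux_\pm)_i-t(Uf)_i-p_i|\le3\rho|(Uf)_i| .
$$
By \eqref{eq:margin}, $(Ux_+)_i$ and $(Ux_-)_i$ lie on the same side of $\tau_i$. \qed

\begin{Remark}\label{rem:flips}
The estimate \eqref{eq:J} holds for every $m$, and the bits of the two signals $(t\pm2\rho)f$ differ only on $J$. Hence uniform recovery to accuracy $\rho$ is impossible once $\beta\ge32\rho/s$. For $\sigma\le1$ this matches the condition on $\beta$ in Theorem~\ref{thm:main}, up to logarithmic factors.
\end{Remark}

\section{Extensions}\label{sec:ext}

\subsection{General convex sets of signals}
Sparsity plays no role in Theorem~\ref{thm:process}, which gives the following guarantee for an arbitrary matrix and an arbitrary convex set.

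\begin{Theorem}\label{thm:convex}
There is an absolute constant $C$ with the following property. Let $T\subset\R^n$ be compact and convex, and let $d\ge1$. Assume that $\nrm{Az}\le1$ and $\|Az\|_\infty\le\sqrt d$ on $T$, and that $\log N(AT,\eta)\le d/\eta^2$ for every $\eta>0$. Let $0<\rho\le1$, $\beta=0$, $\lambda=4\sqrt d/\rho+3\sigma\sqrt\gamma$, and
$$
m\ge C\gamma^6d\,(1+\sigma)\Bigl(\frac1{\rho^3}+\frac\sigma{\rho^4}\Bigr).
$$
Then with probability at least $1-(mn)^{-2}$, for every $x\in T$, every minimizer $x^\#$ of $\cL$ on $T$ satisfies $\nrm{A(x^\#-x)}\le\rho$.
\end{Theorem}

\begin{proof}
Truncate the noise at $\bar\sigma=3\sigma\sqrt\gamma$ as before. Apply Theorem~\ref{thm:process} with $\eps=10^{-4}$, $u=4\gamma$, $B=2\sqrt d/\rho$, $Y=AT$ and $V=\{v\in A(T-T):\nrm v\le\rho\}$. We have $\log N(V,\eta)\le2\log N(Y,\eta/4)$, so $D\lesssim\gamma d(\rho+\bar\sigma)$. Since $\Lambda\lesssim\gamma$, \eqref{eq:mcond} holds.

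If $\nrm{A(x^\#-x)}>\rho$, write $x^\#-x=th$ with $t>1$ and $\nrm{Ah}=\rho$. Then $x+h\in T$, and $\inr{\zeta(x+h),h}\ge(\frac1{32}-101\eps)\rho^2>0$ by \eqref{eq:decomp}. Hence $\cL(x^\#)>\cL(x+h)$, a contradiction.
\end{proof}

\subsection{Approximately sparse signals}
Let $T=\sqrt sB_1^n\cap B_2^n$. Assume that $A$ satisfies \eqref{eq:mu} and is an $(s',\kappa)$-isomorphism for some $s'\ge s/\rho^2$. By Lemma~\ref{lem:entropy}, Theorem~\ref{thm:convex} applies with $d\simeq\gamma^2\mu$. If $h=x^\#-x$ has norm at least $\rho$, then $h/\|h\|_2\in K_{s'}$, so in every case $\|x^\#-x\|_2\le\rho/\kappa$.

Thus, up to logarithmic factors, $s/\rho^3$ noiseless one-bit Fourier measurements recover all approximately sparse vectors simultaneously. Subgaussian matrices with uniform thresholds need just as many \cite{CMY26}. The gap between Fourier and Gaussian measurements exhibited in Theorem~\ref{thm:fourier}$(b)$ therefore disappears for this larger class of signals.

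\begin{thebibliography}{99}

\bibitem{BoB08} P.~T. Boufounos and R.~G. Baraniuk, 1-bit compressive sensing, \emph{Proc. 42nd Conference on Information Sciences and Systems}, 2008.

\bibitem{Bou14} J.~Bourgain, An improved estimate in the restricted isometry problem, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{BIK26} W.~Burstein, A.~Iosevich and B.~Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.

\bibitem{CMY26} J.~Chen, A.~Mazumdar and M.~Yuan, Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals, arXiv:2607.06750.

\bibitem{ChY24} J.~Chen and M.~Yuan, Optimal quantized compressed sensing via projected gradient descent, preprint, 2024.

\bibitem{Del09} B.~Delyon, Exponential inequalities for sums of weakly dependent variables, \emph{Electron. J. Probab.} 14 (2009).

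\bibitem{Dir19} S.~Dirksen, Quantized compressed sensing: a survey, in \emph{Compressed Sensing and Its Applications}, Springer, 2019, 67--95.

\bibitem{DJR20} S.~Dirksen, H.~C. Jung and H.~Rauhut, One-bit compressed sensing with partial Gaussian circulant matrices, \emph{Inf. Inference} 9 (2020).

\bibitem{DiM21} S.~Dirksen and S.~Mendelson, Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing, \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{DiM18} S.~Dirksen and S.~Mendelson, Robust one-bit compressed sensing with partial circulant matrices, arXiv:1812.06719.

\bibitem{FDVJ20} T.~Feuillen, M.~Davies, L.~Vandendorpe and L.~Jacques, One bit to rule them all: binarizing the reconstruction in 1-bit compressive sensing, arXiv:2008.07264.

\bibitem{FoR13} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{GiL95} R.~D. Gill and B.~Y. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} 1 (1995).

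\bibitem{HaR17} I.~Haviv and O.~Regev, The restricted isometry property of subsampled Fourier matrices, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017.

\bibitem{JLBB13} L.~Jacques, J.~N. Laska, P.~T. Boufounos and R.~G. Baraniuk, Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors, \emph{IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{JMPS21} H.~C. Jung, J.~Maly, L.~Palzer and A.~Stollenwerk, Quantized compressed sensing by rectified linear units, \emph{IEEE Trans. Inform. Theory} 67 (2021).

\bibitem{KMR14} F.~Krahmer, S.~Mendelson and H.~Rauhut, Suprema of chaos processes and the restricted isometry property, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{LaS26} I.~Lau and J.~Scarlett, Order-optimal sequential 1-bit mean estimation in general tail regimes, arXiv:2604.07796.

\bibitem{LeT91} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

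\bibitem{Lew00} A.~Lewbel, Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables, \emph{J. Econometrics} 97 (2000).

\bibitem{MaM24} N.~Matsumoto and A.~Mazumdar, Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing, \emph{J. ACM} 71 (2024).

\bibitem{RuV08} M.~Rudelson and R.~Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{XuJ20} C.~Xu and L.~Jacques, Quantized compressive sensing with RIP matrices: the benefit of dithering, \emph{Inf. Inference} 9 (2020).

\end{thebibliography}

\end{document}
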